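\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{The flux phase problem near half filling\\ for the Harper and graphene models}
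\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flux phase conjecture predicts which magnetic field minimizes the ground state energy of free fermions on a lattice. We consider the square and hexagonal lattices at every sufficiently small doping $\delta$, rational or not, and measure the flux from its optimal value at half filling. We prove that the constant field with one flux quantum per hole is the unique minimizer among all periodic fields carrying at least this flux, whatever their period and amplitude. It is also a strict local minimizer when the total flux is free, and it is optimal among constant fields. For arbitrary fields we show that the cost of doping is at least of order $\delta^{3/2}$, with more than $80\%$ of the conjectured constant.
\end{abstract}

\section{Introduction}

\subsection{A short history}

The butterfly of Hofstadter \cite{Hof} shows the spectrum of the Harper model as a function of the flux. Helffer and Sj\"ostrand \cite{HS2} analyzed it semi-classically near a rational flux, including the conical points at flux $\pi$. Kerdelhu\'e \cite{Ke} treated the triangular and hexagonal lattices. Helffer, Kerdelhu\'e and Royo-Letelier \cite{HKR} gave Chambers formulas for the graphene and kagome models and computed how a flat band splits when the flux is varied. Their kagome model has a second parameter, which redistributes the flux among the faces of a cell, and the spectrum depends strongly on it.

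One of the oldest questions about these butterflies concerns the total energy. If the spectrum is filled with fermions up to a given density, which distribution of the flux gives the lowest energy? Hasegawa, Lederer, Rice and Wiegmann \cite{HLRW} observed numerically that the best constant field on the square lattice has one flux quantum per particle. Rammal and Bellissard \cite{RB} explained this minimum and its cusp by semi-classical quantization. The flux phase conjecture asserts that the same field is optimal when the faces may carry different fluxes.

At half filling the conjecture was studied by Lieb and Loss \cite{LL} and proved by Lieb \cite{Li} (see also \cite{MN}). The optimal flux is then $\pi$ per square and $0$ per hexagon. The proof uses reflection positivity, which is lost when the band is doped. Recently Zhang \cite{Zh} settled the densities $1/3$, $1/4$ and $1/5$ on the square lattice by computer-assisted sums of squares based on the Chambers formula. That method treats one rational density at a time.

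We study here the weakly doped regime. The conjectured optimal field is close to that of Lieb, and the Fermi level lies next to the almost flat band formed by the zeroth Landau level of the conical points. The difficulty is that the gap around this band is small, while the competing fields are neither small nor slowly varying.

\subsection{Main results}

Let $\cL\subset\R^2$ be the square or the hexagonal lattice, scaled so that the faces have area $1$. We label the faces by $n\in\Z^2$, using a basis of the translations. A \emph{field} is a bounded real function $B=(B_n)$, which we also view as a piecewise constant function on $\R^2$. We choose a continuous potential $A$ with $\curl A=B$ and put $U(x,y)=\exp(-i\int_{[x,y]}A)$. The Hamiltonian on $\ell^2(\cL)$ is
\begin{equation}
(H_B\psi)(x)=\sum_{y\sim x}h_{xy}\,U(x,y)\,\psi(y)\,.
\end{equation}
On the hexagonal lattice $h_{xy}=1$. On the square lattice $h_{x,x\pm e_1}=\mp i$ and $h_{x,x\pm e_2}=\mp i(-1)^{x_1}$. The flux through the face $n$ is thus $B_n$ for a hexagon and $\pi+B_n$ for a square. Every self-adjoint nearest neighbor operator with hoppings of modulus one is gauge equivalent to some $H_B$ with $|B|\le\pi$.

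For periodic $B$, we write $\av{\cdot}$ for the mean value and $\tau$ for the trace per unit area. The mean flux may be any real number. Let $\cE(\delta,B)$ be the ground state energy per face with $\delta$ particles per face fewer than at half filling. The density of states is even, so
\begin{equation}\label{energy}
\cE(\delta,B)=\sup_{\mu\ge0}\Big(\mu\delta-\tfrac12\,\tau\max(|H_B|,\mu)\Big)\,.
\end{equation}
Adding $\delta$ particles per face gives the same energy. Complex conjugation gives $\cE(\delta,-B)=\cE(\delta,B)$.

\begin{theorem}[Flux phase]\label{th1}
On both lattices there exist $\delta_0,c>0$ with the following property. Let $0<\delta<\delta_0$ and $b=2\pi\delta$. Let $B$ be a periodic field with $|B|\le\pi$ which satisfies one of the conditions
\begin{itemize}
\item[(a)] $\av B\ge b$\,;
\item[(b)] $B_n\ge b/2$ for all $n$\,;
\item[(c)] $B$ is a nonnegative constant.
\end{itemize}
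Then
\begin{equation}\label{main}
\cE(\delta,B)\ \ge\ \cE(\delta,b)+c\,\av{(B-b)^2}\,.
\end{equation}
\end{theorem}

There is no error term in \eqref{main}, and the constants do not depend on the period. Case (c) confirms near half filling the prediction of \cite{HLRW,RB}. The main content is in (a) and (b). In the original variables we obtain the following statement.

\begin{corollary}\label{cor}
Consider the square lattice with $\nu\in(\frac12-\delta_0,\frac12)$ particles per site. Among all periodic fluxes $\Phi_n\ge0$ with at most one flux quantum per particle, that is $\av\Phi\le2\pi\nu$, the only minimizer of the energy is $\Phi\equiv2\pi\nu$. Among all constant fluxes the only minimizers are $\pm2\pi\nu$ modulo $2\pi$.
\end{corollary}

Indeed, reducing $\Phi_n$ to $[0,2\pi)$ does not increase $\av\Phi$, and then $B=\pi-\Phi$ satisfies (a). The last assertion is (c).

Our second theorem has no condition on the field. Let $v$ be the slope of the cones of $H_0$, so that $v=2$ for the square lattice and $v^2=\sqrt3/2$ for the hexagonal lattice. Put
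$$
c_0=\frac{\zeta(3/2)}{2\pi}=0.4157\ldots
$$

\begin{theorem}[Arbitrary fields]\label{th2}
There is $c>0$ such that, as $\delta\to0$,
\begin{align}
\cE(\delta,2\pi\delta)-\cE(0,0)&=\big(c_0+o(1)\big)\,2\sqrt\pi\,v\,\delta^{3/2}\,,\label{upper}\\
\cE(\delta,B)-\cE(0,0)&\ge\big(\tfrac13-o(1)\big)\,2\sqrt\pi\,v\,\delta^{3/2}+c\,\av{B^2}\,,\label{lower}
\end{align}
uniformly over all periodic fields with $|B|\le\pi$.
\end{theorem}

\begin{remark}
These theorems do not give the full conjecture near half filling. They show that a counterexample would be a nonconstant field with $|\av B|<2\pi\delta$ and $\av{B^2}=O(\delta^{3/2})$, for which neither $B$ nor $-B$ satisfies (b). It could lower the cost of doping by less than $20\%$.
\end{remark}

\subsection{Examples}

On the square lattice, the coefficient of $\delta^{3/2}$ is $2.94\ldots$ in \eqref{upper} and $2.36\ldots$ in \eqref{lower}. If the flux is kept at $\pi$, the holes form Fermi pockets and the coefficient is $3.34\ldots$ This comparison of Landau levels with Fermi pockets is familiar for Dirac spin liquids \cite{RKLW}.

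Consider next the kagome lattice with no flux through the triangles and with flux $B_n$ through the hexagons. For constant fields this is the case $3\omega=\gamma/8$ of the model in \cite{HKR}. The Hamiltonian is $X^*X-2$, where $X$ is a magnetic incidence operator from sites to triangles and $XX^*=3+H_B$. The spectrum therefore consists of a flat band at $-2$ and of the spectrum of $1+H_B$. With $2-\delta$ particles per cell, the energy is $\cE(\delta,B)-1-\delta$. Both theorems apply to this family.

\subsection{Organization of the paper}

Section \ref{s2} relates $H_B$ to a Dirac operator in the plane, and Section \ref{s3} shows that traces depend locally on the field. In Section \ref{s4} we compare the traces of the two operators at low energy. The central step is to make the error quadratic in the deviation from a constant field. Section \ref{s5} shows that the high energies give a positive term which absorbs this error. Section \ref{s6} contains an auxiliary inequality in the continuum. The theorems are proved in Section \ref{s7}.

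\section{The Dirac operator of the lattice}\label{s2}

\subsection{Conventions}

All fields below are bounded by $10$. We write $X\lesssim Y$ for $X\le CY$, with $C$ independent of the field, of its period and of the small parameters. For operators this is meant in the sense of forms, and $X[u]$ denotes the quadratic form of $X$. For a function $\varphi$ on $\R^2$ we put
$$
\varphi^\sharp(z)=\sup_{|z'-z|\le r_0}|\varphi(z')|\,,
$$
where $r_0$ is an absolute constant which may be enlarged finitely many times. Note that $\av{(B^\sharp)^2}\lesssim\av{B^2}$. By Stokes' formula, the transports along two polygonal paths of bounded length with the same ends differ by $O(B^\sharp)$.

If $n,n'$ are neighbors in $\Z^2$, the field $\one_n-\one_{n'}$ has a continuous potential with compact support. Adding translates of such potentials along paths gives two facts.
\begin{itemize}
\item[(P1)] The field $\one_n$ has a bounded potential supported near either of the two horizontal half-lines of $\Z^2$ starting at $n$.
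\item[(P2)] A field $\beta$ with zero total flux, supported in a square of $\Z^2$, has a potential which is bounded by $C\sum|\beta_n|$ and supported within a bounded distance of this square.
\end{itemize}

For periodic $B$, consider the bounded operators on $\ell^2(\cL)\oplus L^2(\R^2;\CC^k)$ which commute with the magnetic translations of a period lattice. They form a von Neumann algebra on which $\tau$ is a faithful normal semifinite trace. We write $\|X\|_s=(\tau|X|^s)^{1/s}$. The period may be replaced by a multiple whenever this is convenient.

\subsection{An intertwining operator}

Let $\Gamma=(2\Z)^2$ for the square lattice. For the hexagonal lattice, let $\Gamma$ be the triangular sublattice of index $3$ in the translations. The set $\mathcal C=\cL/\Gamma$ has $4$ or $6$ elements. For each edge vector $e$, let $h_e$ be the matrix on $\CC^{\mathcal C}$ whose entries are $(h_e)_{[x],[x+e]}=h_{x,x+e}$ for $x\sim x+e$, and zero otherwise.

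The kernel $\mathcal K$ of $\sum_eh_e$ has dimension $4$. It is the whole space for the square lattice. For the hexagonal lattice it consists of the vectors with sum zero on each of the two sublattices. Let $\Pi$ be the orthogonal projection on $\mathcal K$, and let $p=-i\nabla-A$. The Dirac operator on $L^2(\R^2;\mathcal K)$ is
$$
D_B=\Pi\sum_e ih_e\,(e\cdot p)\,\Pi=v(\gamma_1p_1+\gamma_2p_2)\,,
$$
where $\gamma_1,\gamma_2$ are anticommuting self-adjoint involutions. This is the usual linearization at the two conical points. In particular,
\begin{equation}\label{pauli}
D_B^2\simeq v^2\,(P_+\oplus P_+\oplus P_-\oplus P_-)\,,\qquad P_\pm=p^2\mp B\,.
\end{equation}
For a constant field $b>0$, the spectrum of $D_b$ consists of $0$ and the levels $\pm m\sqrt k$, $k\ge1$, where
\begin{equation}
m=v\sqrt{2b}\,.
\end{equation}
Each level has density $b/\pi$.

Let $S_y=e^{iy\cdot p}$, so that $S_yu(z)=U(z,z+y)u(z+y)$. The same formula defines $S_y$ on $\ell^2(\cL)$ when $y$ is a translation of $\cL$. We use the index $1$ for the lattice and $2$ for the plane:
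$$
D_1=H_B\,,\quad T_1=\sum_{j=1,2}(S_{y_j}-1)^*(S_{y_j}-1)\,,\qquad D_2=D_B\,,\quad T_2=p^2\,.
$$
Here $y_1,y_2$ is a basis of shortest vectors of $\Gamma$. Fix a bounded fundamental domain $C_\Gamma$ of $\Gamma$, and define $J:L^2(\R^2;\CC^{\mathcal C})\to\ell^2(\cL)$ by
$$
(Ju)(x)=|C_\Gamma|^{-1/2}\int_{x+C_\Gamma}U(x,z)\,u_{[x]}(z)\,dz\,.
$$
Then $JJ^*=1$. Let $I$ be the restriction of $J$ to $L^2(\R^2;\mathcal K)$.

\begin{lemma}\label{forms}
Put $N_i=D_i^2+B^\sharp$ and $V=D_1I-ID_2$. Then
$$
T_i\lesssim N_i\,,\qquad 0\le1-II^*\lesssim N_1\,,\qquad 0\le1-I^*I\lesssim N_2\,,\qquad |(\psi,Vu)|^2\lesssim N_1[\psi]\,N_2[u]\,.
$$
\end{lemma}

\begin{proof}
The bound on $T_2$ follows from \eqref{pauli}. On the square lattice $H_B=X+Y$, with $X=-i(S_{e_1}-S_{e_1}^*)$ and $Y=-i(-1)^{x_1}(S_{e_2}-S_{e_2}^*)$. We have $X^2+Y^2=T_1$, and the entries of $XY+YX$ are $O(B^\sharp)$.

On the hexagonal lattice we may assume that $\psi$ is supported in one sublattice. This is a triangular lattice with two kinds of triangles, centered at sites and at faces of $\cL$. For a triangle $t$, let $\psi_t$ be the sum of the three values of $\psi$, transported to the center. The sum of $|\psi_t|^2$ over the first kind is $\|H_B\psi\|^2$. Each side belongs to one triangle of each kind. Expanding the squares therefore shows that the sum over the second kind is the same up to $O(B^\sharp[\psi])$. Now subtract $\psi_t$ for two triangles with a common side, after transport to the same point. Up to $O(B^\sharp|\psi|)$ we obtain the covariant difference of $\psi$ between the two opposite vertices. These differ by a shortest vector of $\Gamma$, so $T_1\lesssim N_1$.

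Put $\hat H=\sum_eh_eS_e$. By Stokes' formula, $H_BJ-J\hat H$ has a kernel of bounded range and of size $O(B^\sharp)$. The same formula and $\|(S_y-1)u\|^2\le|y|^2T_2[u]$ give, for bounded $y$,
$$
\|(1-J^*J)u\|^2\lesssim(T_2+B^\sharp)[u]\,,\qquad\|(S_y-1)J^*\psi\|^2\lesssim(T_1+B^\sharp)[\psi]\,.
$$
The matrix $\sum h_e=\hat H-\sum h_e(S_e-1)$ is invertible on $\mathcal K^\perp$. Hence $\|(1-\Pi)J^*\psi\|^2\lesssim N_1[\psi]$. This proves the second and third bounds.

Finally, if $u$ takes values in $\mathcal K$, then $\hat Hu=\sum_e\int_0^1S_{se}\,ih_e(e\cdot p)u\,ds$. Thus
$$
(J^*\psi,(\hat H-D_2)u)=\sum_e\int_0^1\big((S_{-se}-1)J^*\psi+(1-\Pi)J^*\psi\,,\ ih_e(e\cdot p)u\big)\,ds\,,
$$
and the last bound follows.
\end{proof}

We also need the Lieb--Thirring inequality per unit area. We recall the argument of Rumin \cite{Ru}.

\begin{lemma}\label{LT}
If $B$ and the bounded function $W\ge0$ are periodic, then $\tau\one(T_i\le s)\lesssim s$ and $\tau(T_i-W)_-\lesssim\av{W^2}$. For $i=1$ the mean is taken over the sites.
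\end{lemma}

\begin{proof}
By the diamagnetic inequality for $e^{-T_i/s}$, the local density of $\one(T_i\le s)$ is at most $Cs$. Let $P=\one(T_i-W<0)$ and let $\varrho$ be its local density. The triangle inequality shows that the density of $\one(T_i>s)P\one(T_i>s)$ is at least $(\sqrt\varrho-\sqrt{Cs})_+^2$. Integrating over $s$ gives $\tau(PT_i)\ge c\av{\varrho^2}$. Hence $\tau(T_i-W)_-\le\av{W\varrho-c\varrho^2}\lesssim\av{W^2}$.
\end{proof}

\section{Local traces}\label{s3}

For $0<\eta\le1$, we write $g\in\cS_\eta$ if
$$
g(E)=\eta\,G(E/\eta)\,,\qquad|G^{(j)}(s)|\le K_j(1+|s|)^{-10-j}\quad(j\ge0)\,,
$$
with $G$ real and even. Implied constants may depend on the $K_j$. Put $r(\zeta)=\eta(D_i-\eta\zeta)^{-1}$. The Helffer--Sj\"ostrand formula \cite{DS}, applied to $(1+s^2)^3G(s)$, gives
\begin{equation}\label{HS}
g(D_i)=\eta\int_{\CC}k(\zeta)\;r(i)^3\,r(\zeta)\,r(-i)^3\,d^2\zeta\,,
\end{equation}
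where $|k(\zeta)|\le C_M(1+|\zeta|)^{-5-M}|\operatorname{Im}\zeta|^M$ for every $M$. Powers of $(1+|\zeta|)/|\operatorname{Im}\zeta|$ are therefore harmless, and we omit them from all resolvent estimates.

We take the faces half-open and put $e_n(B)=\operatorname{Tr}(\one_n\,g(D_i)\,\one_n)$. This quantity is gauge invariant and translation covariant. For periodic $B$ its mean is $\tau g(D_i)$.

\begin{lemma}\label{local}
Let $A_1,\dots,A_j$ be continuous potentials, bounded by an absolute constant. Replace $A$ by $A+\sum t_lA_l$. Then, at $t=0$ and for every $M$,
$$
|\partial_{t_1}\cdots\partial_{t_j}e_n|\le C_{j,M}\,\eta^{-C_0}\Big(1+\eta\max_l\operatorname{dist}(n,\operatorname{supp}A_l)\Big)^{-M}\prod_l\Big(1+\|A_l^\sharp(D_i-i\eta)^{-1}\|\Big)\,,
$$
where $C_0$ does not depend on $j$ or $M$.
\end{lemma}

\begin{proof}
Let $w(z)=(1+\eta^2|z-z_n|^2)^{-1/2}$, where $z_n$ is the center of the face. We have $[D_i,w^{-s}]=O(\eta)w^{1-s}$. By induction on the integer $s$, this gives $r(\zeta)w^s=w^sr(\zeta)X_s$ with $\|X_s\|\lesssim1$. The diamagnetic inequality bounds the Hilbert--Schmidt norm of $w(T_i+1)^{-1}w$ by $C\eta^{-1}$. Since $T_i\lesssim D_i^2+1$, the operator $wr(\zeta)$ has norm $O(\eta^{-1/2})$ in the ordinary Schatten class of order $4$.

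Differentiate \eqref{HS}. Each term is a product of the seven original resolvents and of at most $j$ factors $\eta^{-1}O\,r$, where $O$ is a derivative of $D_i$. The operator $O$ has bounded range, and its coefficients are $O(A_l^\sharp)$ for each $l$ which it involves.

Write the right factor $\one_n$ as $w^{M+4}$ times a bounded function and move the weight to the left. Leave one factor $w$ on each of the first four resolvents met. This makes the product trace class at a cost $\eta^{-C_0}$, where any $\eta^{-1}O$ attached to these four resolvents is bounded by $C\eta^{-1}$. Leave $w^M$ on the operator $O$ which involves the farthest $A_l$. This gives the decay. Every other factor $\eta^{-1}O\,r$ is bounded by $C\|A_l^\sharp(D_i-i\eta)^{-1}\|$.
\end{proof}

Use (P1) with half-lines going away from $n$. We obtain, for $j\le3$,
\begin{equation}\label{decay}
\Big|\frac{\partial^je_n}{\partial B_{n_1}\cdots\partial B_{n_j}}\Big|\le C_M\,\eta^{-C_0-3}\big(1+\eta\max_l|n-n_l|\big)^{-M}\,.
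\end{equation}
The weight in the proof also absorbs a distant change of the potential with polynomial growth. Thus $e_n$ is continuous under bounded pointwise convergence of the field, and Taylor's formula applies to changes of infinitely many $B_n$. By Schur's test, the functional $\cF(B)=\tau g(D_i)$ satisfies
\begin{equation}\label{schur}
|\cF''(B)[\beta,\beta]|\lesssim\eta^{-C}\av{\beta^2}\,,\qquad|\cF'''(B)[\beta,\beta,\sigma]|\lesssim\eta^{-C}\|\sigma\|_\infty\av{\beta^2}\,.
\end{equation}
It is even in $B$. Its Hessian at $0$ is the convolution with a kernel $q$ such that $\sum(1+|n|)|q_n|\lesssim\eta^{-C}$. At a constant field $b_0$ its differential is $\beta\mapsto\cF'(b_0)\av\beta$, where $\cF'(b_0)$ now denotes the derivative along constant fields.

\section{Comparison of the traces at low energy}\label{s4}

For $g\in\cS_\eta$ and periodic $B$, we put
$$
R(B)=\tau g(H_B)-\tau g(D_B)\,.
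$$

\subsection{A first estimate}

\begin{proposition}\label{first}
Let $B=B'+\curl a$, where $B'$ is a periodic field and $a$ is a periodic potential. For $0<\kappa\le1$,
$$
|R(B)|\lesssim\cM:=\kappa^{-1}\Big(\eta^4+\av{B'^2}+\av{(a^\sharp)^4}\Big)+\kappa\av{B^2}\,.
$$
\end{proposition}

\begin{proof}
Passing from $B'$ to $B$ changes $D_i$ and the covariant derivatives by $O(a^\sharp)$. Lemma \ref{forms} for $B'$ therefore gives, for the operators with field $B$,
$$
T_i\le C(D_i^2+W)\,,\qquad W=(B')^\sharp+(a^\sharp)^2\,.
$$
Put $Y'=(T_i-2CW)_-$ and $Y''=(\kappa^{-1}T_i-B^\sharp)_-$. Then $T_i\le2CD_i^2+Y'$ and $B^\sharp\le\kappa^{-1}T_i+Y''$. By Lemma \ref{LT}, $\tau Y'\lesssim\kappa\cM$ and $\tau Y''\lesssim\cM$. With $Y=\kappa^{-1}Y'+Y''$ we get
\begin{equation}\label{NY}
N_i\lesssim\kappa^{-1}D_i^2+Y\,,\qquad\tau Y\lesssim\cM\,.
\end{equation}
On the intersection of the spectral subspaces $\{|D_i|\le\lambda\}$ and $\{Y'\le\lambda^2\}$ we have $T_i\lesssim\lambda^2$. Hence $\tau\one(|D_i|\le\lambda)\lesssim\lambda^2+\lambda^{-2}\tau Y'$, and
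\begin{equation}\label{S3}
\|r(\pm i)\|_3^3\lesssim\kappa\,\eta^{-2}\cM\,.
\end{equation}

By \eqref{NY}, $N_i^{1/2}=\kappa^{-1/2}O_1D_i+O_2Y^{1/2}$ with uniformly bounded operators $O_1,O_2$. Let $X$ be a product of resolvents $r(\cdot)$ of $D_i$. If $X$ has at least one factor, then $N_i^{1/2}X$ is the sum of a term of operator norm $O(\kappa^{-1/2}\eta)$ and a term of $\|\cdot\|_2$ norm $O(\cM^{1/2})$. If $X$ has at least four factors, \eqref{S3} gives
$$
\|N_i^{1/2}X\|_1\lesssim\kappa^{1/2}\eta^{-1}\cM\,,\qquad\|N_i^{1/2}X\|_2\lesssim\cM^{1/2}\,.
$$

The resolvents of $D_1$ and $D_2$ satisfy $r_1I-Ir_2=-\eta^{-1}r_1Vr_2$. By \eqref{HS}, $g(D_1)I-Ig(D_2)$ is then an integral of sums of terms $X_1VX_2$. Each term has eight resolvents, with at least one on each side and so at least four on one side. Lemma \ref{forms} gives $V=N_1^{1/2}ON_2^{1/2}$ with $\|O\|\lesssim1$. It follows that $\|g(D_1)I-Ig(D_2)\|_1\lesssim\cM$. Finally,
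$$
R(B)=\tau\big((g(D_1)I-Ig(D_2))I^*\big)+\tau\big(g(D_1)(1-II^*)\big)-\tau\big(g(D_2)(1-I^*I)\big)\,.
$$
By Lemma \ref{forms}, the last two terms are $O(\eta\|N_i^{1/2}r(i)^4\|_2^2)=O(\cM)$.
\end{proof}

\subsection{The zeroth Landau level}

The next statement belongs to the classical semi-classical analysis of the conical points (see \cite{HS2,Ke}). We include a proof.

\begin{lemma}\label{gap}
Let $0<s_0<1/2$. For small $b>0$, the operator $H_b$ has no spectrum in $s_0m\le|E|\le(1-s_0)m$, and $\tau\one(|H_b|<m/2)=b/\pi$.
\end{lemma}

\begin{proof}
Take $\eta=m$. Since $N_i\lesssim D_i^2+m^2$, the preceding expansion gives $\|g(H_b)-Ig(D_b)I^*\|\lesssim m^2$ in operator norm. Choose $G$ equal to $1$ for $s_0\le|s|\le1-s_0$, and vanishing at $0$ and for $|s|\ge1$. Then $g(D_b)=0$, so $\|G(H_b/m)\|\lesssim m$. This proves the first claim.

Let $\mathcal N(b)=\tau\one(|H_b|<m/2)$. Because of the gap, this function is $C^1$ for small $b>0$. Proposition \ref{first} gives $\mathcal N(b)=b/\pi+O(b^{3/2})$. When the flux per face is $2\pi k/l$, Floquet theory gives $\mathcal N\in l^{-1}\Z$. The difference quotient of $\mathcal N$ with respect to $k/l$ between two Farey neighbors is thus an integer. Hence $2\pi\mathcal N'$ is a constant integer, and the asymptotics forces $\mathcal N(b)=b/\pi$.
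\end{proof}

\subsection{An improved estimate}

The error in Proposition \ref{first} does not vanish at a constant field, so it cannot give an exact minimizer. We now obtain an error which is quadratic in the perturbation. Put
\begin{equation}\label{param}
\varepsilon=b^{1/C_2}\,,\qquad L=\lceil\varepsilon^{-C_1}\rceil\,,\qquad\theta=L^{-5}\,,\qquad\eta_0=L^{-23}\,.
\end{equation}
The constant $C_1\ge1$ will be fixed in Section \ref{s5}. Then $C_2$ is taken large, so that in particular $m=o(\eta_0)$. Finally $b$ is taken small. We cut $\Z^2$ into \emph{blocks} of side $L$, and write $\bar\beta$ for the field obtained by averaging $\beta$ over each block.

\begin{proposition}\label{second}
Let $m\le\eta\le\eta_0$ and $g\in\cS_\eta$. Let $b_0\in[-b,b]$ be a constant, and let $\beta$ be periodic with $|\beta|\le\theta$. Then
\begin{equation}\label{quad}
\big|R(b_0+\beta)-R(b_0)-R'(b_0)\av\beta\big|\lesssim\varepsilon^{1/5}\Big(\av{\beta^2}+\varepsilon^{-1}\av{\bar\beta^2}\Big)\,.
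\end{equation}
\end{proposition}

\begin{proof}
Put $\kappa=\varepsilon^{1/2}$ and $\rho=\varepsilon^{-1/10}$. Let $\ell$ be a multiple of $L$ in $[\rho/\eta,2\rho/\eta]$. For a finitely supported field $\xi$, define
$$
[\xi]^2=\sum_n\big(\kappa\,\xi_n^2+\kappa^{-1}\bar\xi_n^2\big)\,,\qquad\text{and put}\quad\omega^2=\kappa^{-1}\ell^2\eta^4\,.
$$
In this proof $e_n$ is the difference of the local traces for $H_B$ and $D_B$.

\emph{Step 1: reduction to finite support.}
Let $\Lambda_n$ be the union of the blocks contained in the square of side $\ell/2$ centered at $n$. Put
$$
\varphi_n(\beta)=e_n(b_0+\beta\one_{\Lambda_n})-e_n(b_0)-e_n'(b_0)[\beta\one_{\Lambda_n}]\,.
$$
Since $\eta\ell$ is a negative power of $b$, \eqref{decay} with $j=2$ shows that the expression to be estimated is $\av{\varphi_n(\beta)}+O(b^\infty)\av{\beta^2}$.

Cut $\Z^2$ into squares of side $\ell$ made of blocks. Each $\Lambda_n$ meets at most $2\times2$ of them, and $\varphi_n(0)=0$. Inclusion and exclusion in each coordinate gives the exact identity
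$$
\varphi_n(\beta)=\Big(\sum_{Q:\,2\times2}-\sum_{Q:\,2\times1}-\sum_{Q:\,1\times2}+\sum_{Q:\,1\times1}\Big)\varphi_n(\beta\one_Q)\,,
$$
where $Q$ runs over the rectangles of squares of the indicated shape. Each face lies in nine such rectangles, and $\rho^3\kappa=\varepsilon^{1/5}$. It is therefore enough to prove
\begin{equation}\label{goal}
\Big|\sum_n\varphi_n(\xi)\Big|\lesssim\rho^3[\xi]^2
\end{equation}
when $|\xi|\le\theta$ and $\xi$ is supported in one such rectangle. The sum in \eqref{goal} is the first order Taylor remainder at $0$ of
$$
\Psi(\xi)=\sum_n\big(e_n(b_0+\xi\one_{\Lambda_n})-e_n(b_0)\big)\,,
$$
which has $O(\ell^2)$ nonzero terms.

\emph{Step 2: the size of $\Psi$.}
Apply (P2) in each block. Then $\xi-\bar\xi=\curl a$, with
\begin{equation}\label{abound}
\|a\|_\infty\lesssim L^2\|\xi\|_\infty\,,\qquad\int(a^\sharp)^2\lesssim L^4\sum\xi_n^2\,.
\end{equation}
In particular $\int(a^\sharp)^4\lesssim L^8\theta^2\sum\xi_n^2\le\kappa^2\sum\xi_n^2$. Repeat $\xi$ with period $4\ell$ to obtain a field $\xi^{\rm per}$. Each $\Lambda_n$ meets at most one copy, so \eqref{decay} gives
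$$
\Psi(\xi)=16\ell^2\big(R(b_0+\xi^{\rm per})-R(b_0)\big)+O(b^\infty)\,.
$$
Apply Proposition \ref{first} to both terms, with $B'=b_0+\bar\xi^{\rm per}$ and $B'=b_0$. As $b^2\lesssim\eta^4$, we get
\begin{equation}\label{size}
|\Psi(\xi)|\lesssim\omega^2+[\xi]^2\,.
\end{equation}

\emph{Step 3: the smoothness of $\Psi$.}
Suppose now that $[\xi]=\omega$. Then
$$
\sum\bar\xi_n^2\lesssim\rho^2\eta^2\,,\qquad\sum\xi_n^2\lesssim\kappa^{-2}\rho^2\eta^2\le L^2\eta^2\,.
$$
In particular $|\xi|\le\theta$. For each $n$, the field $\xi\one_{\Lambda_n}$ has a potential $A'+a$, where $A'$ is the Biot--Savart potential of $\bar\xi\one_{\Lambda_n}$ and $a$ satisfies \eqref{abound}. The Cauchy--Schwarz inequality gives $\|A'\|_\infty\lesssim\rho\eta\log\ell$. By \eqref{abound}, $\|a\|_\infty+\|a^\sharp\|_{L^4}\lesssim L^3\eta$.

Consider the field $b_0+t\xi\one_{\Lambda_n}$ with $|t|\le1$, which is $O(L\eta)$. Let $u=(D_i-i\eta)^{-1}u_0$ with $\|u_0\|=1$. Then $\|u\|\le\eta^{-1}$, and Lemma \ref{forms} gives $T_i[u]\lesssim L/\eta$. The Ladyzhenskaya and diamagnetic inequalities give $\|u\|_{L^4}^2\lesssim\|u\|\,T_i[u]^{1/2}$, on the lattice as in the plane. Hence
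$$
\|a^\sharp u\|\lesssim L^3\eta\cdot L^{1/4}\eta^{-3/4}\le1\,.
$$
Put $\psi(t)=\Psi(t\xi)$. By \eqref{size} and Lemma \ref{local}, we have on $[-1,1]$
$$
|\psi|\lesssim\omega^2\,,\qquad|\psi^{(j)}|\le C_j\,\omega^2\,b^{-C}(\rho\log\ell)^j\,,
$$
with $C$ independent of $j$. We use the Landau--Kolmogorov inequality
$$
\|\psi^{(k)}\|_\infty\le C_j\|\psi\|_\infty^{1-k/j}\big(\|\psi\|_\infty+\|\psi^{(j)}\|_\infty\big)^{k/j}
$$
for $k=1,2$. We fix $j$ so large that $b^{-2C/j}\le\rho^{1/2}$. This gives
\begin{equation}\label{LK}
|\psi'|+|\psi''|\lesssim\rho^3\omega^2\quad\text{on }[-1,1]\,.
\end{equation}

\emph{Step 4: end of the proof.}
Write the field in \eqref{goal} as $t\xi$ with $[\xi]=\omega$ and $t>0$. We must bound $\psi(t)-t\psi'(0)$ by $C\rho^3t^2\omega^2$. For $t\le1$ this follows from \eqref{LK} and Taylor's formula. For $t\ge1$ it follows from \eqref{size} and the bound on $\psi'(0)$.
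\end{proof}

\section{The contribution of the high energies}\label{s5}

For $\eta>0$ and periodic $\beta$, we put
$$
d_\eta(\beta)=\tau\log(H_0^2+\eta^2)-\tau\log(H_\beta^2+\eta^2)\,.
$$

\subsection{The determinant inequality}

The following lemma is a determinant form of Lieb's theorem \cite{Li}. See \cite{LL} and \cite[Section 7]{Zh} for closely related statements. We give a proof by transfer matrices.

\begin{lemma}\label{lieb}
We have $d_\eta(\beta)\ge0$ for all $\eta>0$. If $\eta$ is larger than an absolute constant and $|\beta|\le4$, then $d_\eta(\beta)\ge c\,\eta^{-6}\av{\beta^2}$.
\end{lemma}

\begin{proof}
The traces are limits over large parallelograms with free boundary. We view a parallelogram as a stack of open chains, and choose a gauge in which the hoppings between chains equal $1$.

\emph{The square lattice.} The chains have $N$ sites. Their Hamiltonians $Y_k$ are unitarily equivalent to the adjacency matrix of a path. Up to sign, $\det(H_\beta-i\eta)$ is the upper left $N\times N$ minor of the product of the matrices
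$$
M_k=\begin{pmatrix}i\eta-Y_k&-1\\1&0\end{pmatrix}.
$$
Its modulus is at most $\prod_k\|\wedge^NM_k\|$. An eigenvalue $y$ of $Y_k$ gives two singular values $\lambda^{\pm1}$ of $M_k$, with $\lambda\ge1$ and $\lambda^2+\lambda^{-2}=2+\eta^2+y^2$. Hence
$$
2\log\lambda=\frac1{2\pi}\int_0^{2\pi}\log(\eta^2+y^2+4\cos^2x)\,dx\,.
$$
As $N\to\infty$, the eigenvalues $y$ are distributed like $2\cos x'$ with $x'$ uniform. This gives $d_\eta\ge0$.

\emph{The hexagonal lattice.} The chains are zigzags with $N$ sites of each sublattice. Let $X_k$ be the hopping matrix between the sublattices in the chain $k$. Up to unitary factors on both sides, it is the bidiagonal matrix with entries $1$, so $|\det X_k|=1$. Write $\psi=(u_k,-iu'_k)$ on this chain. The equation $H_\beta\psi=i\eta\psi$ becomes
$$
\begin{pmatrix}u_{k+1}\\u'_k\end{pmatrix}=-M_k\begin{pmatrix}u_k\\u'_{k-1}\end{pmatrix},\qquad
M_k=\begin{pmatrix}1&\eta\\0&1\end{pmatrix}\begin{pmatrix}X_k&0\\0&(X_k^*)^{-1}\end{pmatrix}\begin{pmatrix}1&0\\\eta&1\end{pmatrix}.
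$$
Again $|\det(H_\beta-i\eta)|$ is the modulus of the upper left minor of the product. A singular value $s$ of $X_k$ gives singular values $\lambda^{\pm1}$ of $M_k$, with $s(\lambda+\lambda^{-1})=1+s^2+\eta^2$. Hence
$$
\log(s\lambda)=\frac1{2\pi}\int_0^{2\pi}\log\big(\eta^2+|s+e^{ix}|^2\big)\,dx\,.
$$
The numbers $s$ have product $1$ and are asymptotically distributed like $|1+e^{ix'}|$. This gives $d_\eta\ge0$.

For large $\eta$, expand the logarithms in closed walks and pair each walk with its reverse. A walk of length $2k$ contributes $\pm k^{-1}\eta^{-2k}(1-\cos\phi)$, where $\phi$ is the enclosed flux of $\beta$. The mean of $\phi^2$ over translations is at most $Ck^C\av{\beta^2}$. The shortest walks which contribute are the boundaries of faces, of length $l=4$ or $6$. We find
$$
d_\eta(\beta)=4\eta^{-l}\av{1-\cos\beta}+O(\eta^{-l-2})\av{\beta^2}\,,
$$
which proves the last claim.
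\end{proof}

\subsection{The gain at long wavelength}

We need a better lower bound for the block averages, because of the factor $\varepsilon^{-1}$ in \eqref{quad}. It comes from the large diamagnetic susceptibility of the conical points. Put
$$
\sigma=\bar\beta\,\one(|\bar\beta|\le\theta)\,,\qquad d=\int_\varepsilon^{2\varepsilon}d_\eta\,d\eta\,.
$$

\begin{lemma}\label{long}
If $C_1$ is large enough, then $d(\beta)\ge c\,\varepsilon^{-1}\av{\sigma^2}-\varepsilon\av{\beta^2}$ for $|\beta|\le4$ and small $\varepsilon$.
\end{lemma}

\begin{proof}
Consider first a constant field $h$. Up to a positive factor, $\tau\varphi(H_h^2)$ is the sum of the normalized traces of $\varphi$ applied to two scalar Weyl $h$-quantizations. Their periodic symbols are $t\pm ht_1+h^2t_2+O(h^3)$. For the square lattice,
$$
t=4\sin^2x+4\sin^2\xi\,,\qquad t_1=4\cos x\cos\xi\,.
$$
For the hexagonal lattice they are the two triangular operators of \cite[Section 4]{HKR}, and
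$$
t=3+2\big(\cos x+\cos\xi+\cos(x-\xi)\big)\,,\qquad t_1=\sin(x-\xi)\,.
$$
By the second order Weyl calculus (the Landau--Peierls formula, see \cite{HS3,DS}), the coefficient of $h^2$ in each trace is the mean over the torus of
$$
\varphi'(t)\,t_2+\varphi''(t)\Big(\tfrac12t_1^2-\tfrac1{24}\det\operatorname{Hess}t\Big)\,.
$$
In both cases the zeros of $t$ are nondegenerate minima, at which $\det\operatorname{Hess}t=4t_1^2$. Taking $\varphi(t)=-\log(t+\eta^2)$, we obtain $d_\eta''(0)=c\,\eta^{-2}+O(\eta^{-1})$ with $c>0$. The kernel $q$ of the Hessian of $d$ at $0$ therefore satisfies $\sum q_n\ge c/\varepsilon$.

After a cutoff outside the spectrum, the function which defines $d$ belongs to $\varepsilon^{-C}\cS_\varepsilon$. By Lemma \ref{lieb}, evenness and \eqref{schur},
$$
d(\beta)\ge d(\beta)-d(\beta-\sigma)=d''(0)\big[\beta-\tfrac12\sigma,\sigma\big]+O(\varepsilon^{-C}\theta)\av{\beta^2}\,.
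$$
Since $\sigma$ is constant on blocks, $\av{(\sigma(\cdot+n)-\sigma)^2}\lesssim|n|L^{-1}\av{\sigma^2}$. Also $\av{\beta\sigma}=\av{\sigma^2}\le\av{\beta^2}$. Hence
$$
d(\beta)\ge\tfrac12\Big(\sum q_n\Big)\av{\sigma^2}-C\varepsilon^{-C}L^{-1/2}\av{\beta^2}\,.
$$
The exponent $C$ is absolute, and we take $C_1=2C+4$.
\end{proof}

\subsection{Splitting the function $|E|$}

We split $-|E|$ into a positive combination of the functions $-\log(1+E^2/\eta^2)$ with $\eta\ge\eta_0$ and a decaying positive combination of Gaussians.

Let $\mathfrak m_0=\one_{[0,1]}(s)\,ds/(2\sqrt s)$, and let $\mathfrak u$ be the uniform probability measure on $[s_1,2s_1]$. Apply five times the operation $\mathfrak m\mapsto\mathfrak m-\mathfrak m*\mathfrak u$ to $\mathfrak m_0$, and write the result as
$$
\big(1-\varpi(\sqrt s)\big)\,\frac{ds}{2\sqrt s}\,.
$$
The terms other than $\mathfrak m_0$ are supported in $[s_1,10s_1+1]$, and their total density is at most $31/s_1$ in modulus. Fix $s_1$ large. Then $0\le\varpi\le2$, with $\varpi=0$ on $[0,1]$ and $\varpi=1$ near infinity. The function
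$$
\chi(t):=2\sqrt{t/\pi}\int_0^\infty(1-\varpi(\eta))\,e^{-t\eta^2}d\eta=\operatorname{erf}(\sqrt t)\Big(1-\int e^{-ts}d\mathfrak u(s)\Big)^5
$$
takes values in $[0,1]$. It is $O(t^{11/2})$ at $0$ and $1+O(e^{-t})$ at infinity. Define
\begin{equation}\label{split}
f_0(E)=\frac1{2\sqrt\pi}\int_0^\infty\chi(\eta_0^2t)\,e^{-tE^2}\,\frac{dt}{t^{3/2}}\,,\qquad f_\infty(E)=-|E|-f_0(E)\,.
\end{equation}
We have $|E|=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-tE^2})t^{-3/2}dt$ and $\log(1+E^2/\eta^2)=\int_0^\infty e^{-t\eta^2}(1-e^{-tE^2})t^{-1}dt$. These identities give
\begin{equation}\label{finf}
f_\infty(E)=f_\infty(0)-\frac1\pi\int_0^\infty\varpi(\eta/\eta_0)\,\log(1+E^2/\eta^2)\,d\eta\,.
\end{equation}

\begin{proposition}\label{UV}
Let $\cU(B)=\tau f_\infty(H_B)$. Suppose that $C_2$ is large and $b$ is small. For constant $b_0\in[-b,b]$ and periodic $\beta$ with $|\beta|\le4$, we have $|\cU''(b_0)|\lesssim b^{-1/5}$ and
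$$
\cU(b_0+\beta)-\cU(b_0)-\cU'(b_0)\av\beta\ \ge\ c\,\big(\av{\beta^2}+\varepsilon^{-1}\av{\sigma^2}\big)\,.
$$
\end{proposition}

\begin{proof}
For $b_0=0$ the left side is $\frac1\pi\int\varpi(\eta/\eta_0)\,d_\eta(\beta)\,d\eta$. The weight is nonnegative and equals $1$ for $\eta\ge\varepsilon$. Lemmas \ref{lieb} and \ref{long} then give the inequality.

By \eqref{finf}, $|f_\infty^{(j)}(E)|\lesssim(\eta_0+|E|)^{1-j}$ for $j\ge1$. After a cutoff outside the spectrum, $f_\infty$ thus belongs to $\eta_0^{-11}\cS_{\eta_0}$. By \eqref{schur}, $|\cU''(b_0)|\lesssim\eta_0^{-C}$, and the Taylor remainders at $b_0$ and at $0$ differ by $O(b\,\eta_0^{-C})\av{\beta^2}$. We choose $C_2$ so that $\eta_0^{-C}\le b^{-1/5}$.
\end{proof}

\section{A sum rule in the continuum}\label{s6}

Let $B$ be periodic and put $K=p_1+ip_2$, so that $P_+=K^*K$ and $P_-=KK^*$. Put $\Theta_\pm(t)=\tau e^{-tP_\pm}$. Left multiplication by $P_+$ and right multiplication by $P_-$ commute. There is therefore a positive measure $\mathfrak n$ on $[0,\infty)^2$ such that
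$$
\mathfrak n(\Delta\times\Delta')=\tau\big(\one_\Delta(P_+)\one_{\Delta'}(P_-)\big)\,.
$$
Its marginals are the densities of states of $P_+$ and $P_-$. Let $\Lambda(x,y)=\int_0^1x^{1-s}y^s\,ds$ be the logarithmic mean.

The first identity below is the Aharonov--Casher index \cite{AC} per unit area. The second is a form of Quillen's curvature formula \cite{Qu} for constant variations of the potential. We use it in the spirit of the sum rules of Harrell and Stubbe \cite{HaSt}.

\begin{lemma}\label{sumrule}
For all $t>0$,
$$
\Theta_+(t)-\Theta_-(t)=\frac{\av B}{2\pi}\,,\qquad\int\Lambda(e^{-t\lambda},e^{-t\lambda'})\,d\mathfrak n(\lambda,\lambda')=\frac1{4\pi t}\,.
$$
\end{lemma}

\begin{proof}
The polar decomposition of $K$ shows that $\Theta_+-\Theta_-$ is independent of $t$. Let $\mathcal J(t)$ be $t$ times the second integral, so that
$$
\mathcal J(t)=\int_0^t\tau\big(e^{-(t-s)P_+}e^{-sP_-}\big)ds\,,\qquad
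\mathcal J'(t)=\Theta_+(t)-\int_0^t\tau\big(e^{-(t-s)P_+}P_-e^{-sP_-}\big)ds\,.
$$
For $\zeta\in\CC$, conjugation by a plane wave sends $K$ to $K+\zeta$ and preserves $\tau$. Thus $\tau e^{-t(K+\zeta)^*(K+\zeta)}$ does not depend on $\zeta$. The perturbation $\zeta K^*+\bar\zeta K+|\zeta|^2$ is bounded relative to $(P_++1)^{1/2}$, so the Dyson expansion applies. The coefficient of $|\zeta|^2$ gives
$$
0=-t\,\Theta_+(t)+t\int_0^t\tau\big(e^{-(t-s)P_+}Ke^{-sP_+}K^*\big)ds\,.
$$
Since $Ke^{-sP_+}K^*=P_-e^{-sP_-}$, this says that $\mathcal J'=0$.

It remains to let $t\to0$. The field is bounded, so the Feynman--Kac--It\^o formula \cite{Si} gives $e^{-tp^2}(z,z)=(1+o(1))/(4\pi t)$ uniformly in $z$. Expanding in the bounded potential $\mp B$, we get
$$
\mathcal J(t)=t\,\tau e^{-tp^2}+O(t)\to\frac1{4\pi}\,,\qquad\Theta_+-\Theta_-=2t\,\tau(Be^{-tp^2})+O(t)\to\frac{\av B}{2\pi}\,.\qedhere
$$
\end{proof}

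By uniqueness of Laplace transforms, the lemma implies, for continuous $\varphi$ with $\varphi(\lambda)=O(\lambda^{-2})$,
\begin{align}
\tau\varphi(P_+)-\tau\varphi(P_-)&=\varphi(0)\,\frac{\av B}{2\pi}\,,\label{index}\\
\int\!\!\int_0^1\varphi\big((1-s)\lambda+s\lambda'\big)\,ds\,d\mathfrak n&=\frac1{4\pi}\int_0^\infty\varphi\,.\notag
\end{align}
If $\varphi$ is also convex, the inner integral is at most $\frac12(\varphi(\lambda)+\varphi(\lambda'))$. Therefore
\begin{equation}\label{convex}
\tau\varphi(D_B^2)\ge\tau\varphi(D_0^2)\qquad\text{for convex }\varphi\,.
\end{equation}

\begin{lemma}\label{tangent}
Let $\cG_0(B)=\tau f_0(D_B)$. For small $b$ and every periodic $B$,
$$
\cG_0(B)\ \ge\ \cG_0(b)+\cG_0'(b)\av{B-b}+c\,m\;\tau\one(P_-\le b)\,.
$$
\end{lemma}

\begin{proof}
Fix $t$. The function $\Lambda$ is concave and homogeneous of degree one. Let $\alpha x+\alpha'y$ be its tangent plane along the ray $x=e^{2tb}y$. Then $\alpha,\alpha'>0$, and $\Sigma=\alpha x+\alpha'y-\Lambda$ is nonnegative and vanishes only on this ray. By Lemma \ref{sumrule},
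$$
\frac{\alpha+\alpha'}2(\Theta_++\Theta_-)=\frac1{4\pi t}-(\alpha-\alpha')\frac{\av B}{4\pi}+\int\Sigma(e^{-t\lambda},e^{-t\lambda'})\,d\mathfrak n\,.
$$
For $B=b$ we have $P_-=P_++2b$, and the integral vanishes. Thus $\Theta_++\Theta_-$ lies above an affine function of $\av B$ and touches it at $B=b$. This affine function is then its tangent along constant fields.

If $tb\in[1,2]$, $\lambda\ge0$ and $\lambda'\le b$, then $x/y\le e^{tb}$ and $y\ge e^{-2}$. Hence $\Sigma\ge c(\alpha+\alpha')$ there. We conclude by integrating over $t$ according to \eqref{pauli} and \eqref{split}. On the range corresponding to $tb\in[1,2]$, the factor $\chi$ is at least $1/2$ for small $b$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s7}

\subsection{From the plane to the lattice}

Fix an even smooth function $F$ such that $Z(s):=F(s)+|s|$ has compact support. Put
$$
f(E)=mF(E/m)\,,\qquad\cF(B)=\tau f(H_B)\,,\qquad\cG(B)=\tau(f-f_\infty)(D_B)\,.
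$$
Note that $f-f_\infty=f_0+mZ(\cdot/m)$.

We claim that $f-f_\infty$ is a sum of $O(|\log b|)$ functions $g_\eta\in\cS_\eta$, with dyadic scales $\eta\in[m,\eta_0]$ and uniform constants. In \eqref{split}, the range $t\le\eta_0^{-2}$ gives an element of $\cS_{\eta_0}$, because $\chi=O(t^{11/2})$. The range $\eta_0^{-2}\le t\le m^{-2}$ is cut dyadically. We add the range $t\ge m^{-2}$ to $mZ(\cdot/m)$. If $\chi$ is replaced there by $1$, the two singularities at $E=0$ cancel, and the sum is $m$ times a fixed Schwartz function of $E/m$. The correction belongs to $\cS_m$ because $1-\chi=O(e^{-t})$. This proves the claim. In particular, the total variation of $f-f_\infty$ is $O(\eta_0)$.

For constant fields $sb$ with $0\le s\le1$, the Landau spectrum gives
\begin{equation}\label{const}
\cG(sb)=\text{const}+\frac{bm}\pi\Big(\frac1{2\sqrt\pi}\int_0^\infty\chi\Big(\frac{\eta_0^2t}{m^2}\Big)\Big(s\coth\frac{st}2-\frac2t\Big)\frac{dt}{t^{3/2}}+s\sum_{k\in\Z}Z\big(\sqrt{|k|s}\big)\Big)\,.
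\end{equation}
At $s=0$ the last term means $2\int_0^\infty Z(\sqrt\lambda)\,d\lambda$. As $b\to0$, the first term in the parentheses tends to $c_0s^{3/2}$ in $C^1([0,1])$. This follows from dominated convergence and the partial fraction expansion of $\coth$. We put
$$
\Omega(s)=c_0s^{3/2}+s\sum_{k\in\Z}Z\big(\sqrt{|k|s}\big)\,.
$$

\begin{proposition}\label{transfer}
(i) As $b\to0$, uniformly for $0\le s\le1$,
$$
\cF(sb)-\cF(b)=\frac{bm}\pi\big(\Omega(s)-\Omega(1)+o(1)(1-s)\big)\,,\qquad\cF'(b)=\frac m\pi\big(\Omega'(1)+o(1)\big)\,.
$$
(ii) Let $b_0\in\{0,b\}$, and let $\mathcal B$ be the set of periodic fields with $|B|\le\pi$. If $b_0=b$, one may also take the subset where $B\ge b/2$. Suppose that $b$ is small and that
\begin{equation}\label{hyp}
\cG(B)\ge\cG(b_0)+\cG'(b_0)\av{B-b_0}\qquad\text{for all }B\in\mathcal B\,.
\end{equation}
Then, with $c>0$ independent of $F$,
\begin{equation}\label{concl}
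\cF(B)\ge\cF(b_0)+\cF'(b_0)\av{B-b_0}+c\av{(B-b_0)^2}\qquad\text{for all }B\in\mathcal B\,.
\end{equation}
\end{proposition}

\begin{proof}
Write $\cF=\cU+\cI$ with $\cI(B)=\tau(f-f_\infty)(H_B)$. Propositions \ref{second} and \ref{UV} show that $|(\cI-\cG)''|+|\cU''|\le b^{-1/4}$ along the constant fields in $[-b,b]$. These functionals are even, so their first derivatives are $O(b^{3/4})=o(m)$. Together with \eqref{const}, this proves (i). It also shows that $\cI'(b_0)=O(m)$ for $b_0\in\{0,b\}$.

For (ii), put $\beta=B-b_0$. We first remove the large values of $\beta$. Cut $\Z^2$ into squares of side $L^6$ made of blocks. Call a square bad if it contains a face where $|\beta|>\theta$. There are at most $L^{10}\av{\beta^2}$ bad squares per unit area. On each of them, replace $\beta$ by the constant in $[0,2\pi L^{-12})$ which has the same total flux modulo $2\pi$. The new field $\xi$ satisfies $|\xi|\le\theta$ and $b_0+\xi\in\mathcal B$. Moreover,
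\begin{equation}\label{reg}
\av{\xi^2}\lesssim\av{\beta^2}\,,\qquad\av{\bar\xi^2}\le\av{\sigma^2}+CL^{-2}\av{\beta^2}\,,\qquad|\av{\beta-\xi}|\lesssim L^{22}\av{\beta^2}\,.
\end{equation}

On the lattice, a flux in $2\pi\Z$ through one face has no effect. By (P2), there are thus gauges in which $H_{b_0+\beta}$ and $H_{b_0+\xi}$ differ only near the bad squares. By interlacing in large boxes, their integrated densities of states differ by $O(L^{22})\av{\beta^2}$. Hence
$$
|\cI(b_0+\beta)-\cI(b_0+\xi)|+|\cI'(b_0)\av{\beta-\xi}|\lesssim\eta_0L^{22}\av{\beta^2}=L^{-1}\av{\beta^2}\,.
$$
Now apply \eqref{hyp} to $b_0+\xi$, and Proposition \ref{second} to $\xi$ and each $g_\eta$. With \eqref{reg} we obtain
$$
\cI(b_0+\beta)-\cI(b_0)-\cI'(b_0)\av\beta\ \ge\ -C\varepsilon^{1/5}|\log b|\,\big(\av{\beta^2}+\varepsilon^{-1}\av{\sigma^2}\big)\,.
$$
Since $\varepsilon^{1/5}|\log b|\to0$, adding the inequality of Proposition \ref{UV} gives \eqref{concl}.
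\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Let $0<\mu_0\le2/3$. Let $F$ be the convolution of $-\max(|s|,\mu_0)$ with an even smooth probability density supported in $|s|\le\mu_0/100$. By concavity,
$$
-\max(|s|,\mu_0)-\frac{\mu_0}{100}\le F(s)\le-\max(|s|,\mu_0)\,,
$$
with equality on the right when $\big||s|-\mu_0\big|\ge\mu_0/100$. Taking $\mu=\mu_0m$ in \eqref{energy} gives
\begin{equation}\label{dual}
2\cE(\delta,B)\ge2\mu_0m\delta+\cF(B)\,.
\end{equation}
For $B=b$ this is an equality. Indeed, by Lemma \ref{gap}, the smoothing does not meet the spectrum of $H_b$. The same lemma shows that the concave function in \eqref{energy} has derivative $\delta-b/(2\pi)=0$ at $\mu_0m$. It is therefore enough to prove
$$
\cF(B)\ge\cF(b)+c\av{(B-b)^2}
$$
in each case, for one choice of $\mu_0$.

\emph{Case (a).} Take $\mu_0$ small. The function $Z$ is supported in $|s|\le2\mu_0$, with $|Z|\le2\mu_0$ and $Z(0)=-\mu_0$. By \eqref{pauli} and \eqref{index},
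\begin{equation}\label{Zpart}
\cG(B)=\cG_0(B)-\frac{\mu_0m}\pi\av B+4m\,\tau Z\big(\sqrt{P_-/(2b)}\big)\,.
\end{equation}
The last term vanishes for constant fields near $b$. For any $B$ it is at least $-8\mu_0m\,\tau\one(P_-\le b)$. For small $\mu_0$, Lemma \ref{tangent} thus gives \eqref{hyp} with $b_0=b$, and \eqref{concl} follows. Since $\Omega'(1)=\frac32c_0-\mu_0>0$, we have $\cF'(b)>0$. The linear term in \eqref{concl} is then nonnegative when $\av B\ge b$.

\emph{Case (b).} By (a) we may assume $\av B\le b$. Take $\mu_0=2/3$. If $B\ge b/2$, then $P_-=P_++2B\ge b$. As $Z$ vanishes for $|s|\ge1/\sqrt2$, the last term of \eqref{Zpart} is zero. Lemma \ref{tangent} gives \eqref{hyp} on this class, and \eqref{concl} follows. Now $\Omega'(1)=\frac32c_0-\frac23<0$. Thus $\cF'(b)<0$, and the linear term is again nonnegative.

\emph{Case (c).} By (a) and (b) we may assume $B=sb$ with $0\le s\le1/2$. Keep $\mu_0=2/3$. The function $(\mu_0-\sqrt\lambda)_+$ is convex, so
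$$
s\sum_{k\in\Z}\big(\mu_0-\sqrt{|k|s}\big)_+\le\mu_0s+2\int_{s/2}^{\mu_0^2}(\mu_0-\sqrt\lambda)\,d\lambda=\frac23\mu_0^3+\frac{\sqrt2}3s^{3/2}\,.
$$
The smoothing changes the sum by at most $\frac2{150}\big(s+\frac{4\mu_0}{150}\big)<0.01$. Hence
$$
\Omega(s)\ge-\frac{16}{81}-\Big(\frac{\sqrt2}3-c_0\Big)2^{-3/2}-0.01>-0.23\,,\qquad\Omega(1)=c_0-\frac23<-0.25\,.
$$
Proposition \ref{transfer}(i) gives $\cF(B)-\cF(b)\ge c\,b^{3/2}\ge c(B-b)^2$. \qed

\subsection{Proof of Theorem \ref{th2}}

We have $2\cE(0,0)=-\tau|H_0|$ and $bm/\pi=4\sqrt\pi\,v\,\delta^{3/2}$. The Fourier transform and the conical form of the bands of $H_0$ give
\begin{equation}\label{zero}
\cF(0)-2\cE(0,0)=m\,\tau Z(H_0/m)=\frac{bm}\pi\big(\Omega(0)+o(1)\big)\,.
\end{equation}
Take $F$ as in case (c). The equality in \eqref{dual} for $B=b$, Proposition \ref{transfer}(i) and \eqref{zero} give
$$
2\cE(\delta,b)-2\cE(0,0)=\frac{bm}\pi\big(\mu_0+\Omega(1)+o(1)\big)=\frac{bm}\pi\big(c_0+o(1)\big)\,.
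$$
This is \eqref{upper}.

For the lower bound, take $\mu_0=1/2$. Let $\hat\varphi(\lambda)=-(1+\lambda)/2$ on $[0,1]$ and $\hat\varphi(\lambda)=-\sqrt\lambda$ on $[1,\infty)$. This function is convex and lies below $-\max(\sqrt\lambda,\mu_0)$. It satisfies $2\int_0^\infty(\hat\varphi+\sqrt\lambda)\,d\lambda=-1/6$.

Let $\gamma>0$. We move a small part of the mass of $\hat\varphi''$ to the left and smooth it. This gives a smooth function $\varphi\le\hat\varphi$ on $[0,\infty)$ with $\varphi''>0$, with $\varphi=-\sqrt\lambda$ for $\lambda\ge2$, and with $2\int(\hat\varphi-\varphi)\le\gamma$. Take $F(s)=\varphi(s^2)$. Then \eqref{dual} still holds, and $\Omega(0)\ge-1/6-\gamma$.

For small $b$, the function $f-f_\infty$ is convex in the variable $E^2$. Indeed, it equals $f_0$ for $E^2\ge2m^2$. For $E^2\le2m^2$, the second derivative of $f$ in this variable is at least $c_\gamma m^{-3}$, while that of $f_\infty$ is $O(\eta_0^{-3})$ by \eqref{finf}. Thus \eqref{convex} gives \eqref{hyp} with $b_0=0$. Combining \eqref{dual}, \eqref{concl} and \eqref{zero}, we get
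$$
2\cE(\delta,B)-2\cE(0,0)\ge\frac{bm}\pi\Big(\frac12-\frac16-\gamma-o(1)\Big)+c\av{B^2}\,.
$$
Since $\gamma$ is arbitrary, this proves \eqref{lower}. \qed

\section{Conclusion}

On the square and hexagonal lattices, at every small doping, the commensurate flux phase has strictly lower energy than any other periodic distribution of the same total flux. It remains optimal if the mean of $B$ is allowed to increase, if $B$ stays above half of its commensurate value, or if the field is kept constant. The inequalities are exact because the error of the Dirac approximation can be made quadratic in the deviation from a constant field, and is then absorbed by the high energies.

The remaining case of the conjecture near half filling concerns fields with $|\av B|<2\pi\delta$, such as a mixture of domains where $B=2\pi\delta$ and $B=-2\pi\delta$. Our estimates on the lattice apply to these fields too. What is missing is an inequality in the continuum. The index in Lemma \ref{sumrule} sees only the net flux, and so it does not control the energy of a wall between two such domains.

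\end{document}
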